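\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\A}{\mathcal{A}}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\title{\Large\bf Capture by a Common Black Hole at Any Impact Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The geometrical cross section for mini black hole production rests on the idea that two ultrarelativistic particles end up behind a common horizon only if they pass within about a Schwarzschild radius of each other. We show that classical gravity with $n\ge2$ extra dimensions imposes no such limit. At every impact parameter, the collision of two Aichelburg--Sexl shock waves contains a single closed trapped surface that captures both particles. The surface is a thin tube around the line on which one shock focuses the other. It runs through the curved interaction region, where we solve Einstein's equations with controlled errors. If the tube is required to be thicker than a fixed length, the cross section for capturing both particles grows at least as $\hat s^{\,p}$ for every $p<4/(3n+5)$, to be compared with $\hat s^{1/(n+1)}$ for the geometrical formula and its earlier refinements.
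\end{abstract}

\smallskip
{\flushright
{\it ``\dots a collision at large enough impact parameter\\ cannot produce a black hole.''}\\
Douglas Eardley and Steven Giddings, 2002\\}

\section{Introduction}

Black hole formation in a collision at the speed of light was first demonstrated by Roger Penrose in 1974 (see Ref.~\cite{dp}). He superposed the gravitational shock waves of two massless particles~\cite{as} moving head-on and found a trapped surface in the part of space-time that is still flat. The subject became part of collider physics with the proposal of $n$ large extra dimensions~\cite{add}, in which the fundamental Planck scale $M_P$ may be as low as a few TeV. Two partons with center-of-mass energy $\sqrt{\hat s}\gg M_P$ are then expected~\cite{bf,dl,gt} to merge into a black hole (BH) with the cross section
\begin{equation}
\sigma\approx\pi R_S^2\propto\hat s^{1/(n+1)},\label{geo}
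\end{equation}
where $R_S$ is the Schwarzschild radius for the mass $\sqrt{\hat s}$. The phenomenology that follows from this estimate is reviewed by Landsberg~\cite{review}.

Later work concentrated on the coefficient in Eq.~(\ref{geo}). Eardley and Giddings~\cite{eg} extended Penrose's surface to a nonzero impact parameter $b$ in four dimensions, and Yoshino and Nambu~\cite{yn} did so numerically for $n>0$. The best bounds of this kind that we know of are due to Yoshino and Rychkov~\cite{yr}, who used the latest slice available without entering the curved region. They found a common apparent horizon up to a maximal impact parameter, which gives $\sigma/\pi R_S^2\ge2.15$ for $n=2$ and $\sigma/\pi R_S^2\ge3.20$ for $n=7$. Beams of finite size have been treated analytically~\cite{kv} and numerically~\cite{pe}, and a smooth four-dimensional version of the head-on argument has recently been proved by Li~\cite{li}.

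There are hints that higher dimensions hold more than a change of coefficient. The perturbative radiation efficiency at $b\gg R_S$ diverges in the massless limit when there are enough extra dimensions~\cite{gst}. Simulations of BH mergers in higher dimensions show horizons shaped like a dumbbell with a thin neck~\cite{afs}.

In this paper we follow the collision into the curved region and prove that for $n\ge2$ there is {\it no\/} maximal impact parameter for a common trapped surface. Several of our tools come from mathematical relativity in four dimensions. Christodoulou showed that a converging pulse of gravitational waves can create a trapped surface~\cite{chr}, and An and Luk followed such pulses close to their focus~\cite{al}. Klainerman, Luk, and Rodnianski showed that the surface can be deformed so that the pulse is needed on only a part of it~\cite{klr} (see also Ref.~\cite{le}). Colliding impulsive waves were studied by Luk and Rodnianski~\cite{lr}. These theorems do not cover our setting, so we prove the existence statement that we need, using Rendall's reduction to a Cauchy problem~\cite{rendall}. We then construct the surface, derive the cross section, and discuss the limitations of the result.

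\section{Colliding Shock Waves}

We use the same model as Refs.~\cite{eg,yn,yr}. The particles are massless and pointlike, the brane tension is neglected, and the extra dimensions are much larger than all other lengths. Let $d=n+2\ge4$ be the number of transverse dimensions, and let
$$
r_0=\left(\frac{4\pi G\sqrt{\hat s}}{\Omega_{d-1}}\right)^{\frac1{d-1}},
$$
where $\Omega_{d-1}$ is the area of the unit $(d-1)$-sphere. The ratio $r_0/R_S$ depends only on $n$.

Particle 1 moves along $u=0$, $x=0$, and particle 2 along $v=0$, $x=e$, where $x\in\mathbb R^d$. We measure lengths in units of $b$, so that $|e|=1$, and write $x=r\omega$ with $|\omega|=1$. After a longitudinal boost the profiles of the two shocks are
$$
\Phi_1=\frac{2}{d-2}\,r^{2-d},\qquad
\Phi_2=\frac{2\varepsilon}{d-2}\,|x-e|^{2-d},\qquad
\varepsilon=\left(\frac{r_0}{b}\right)^{2(d-1)}.
$$
We write the metric in Gaussian null form,
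\begin{equation}
g=-du\,dv+F\,du^2+2\beta_A\,du\,dx^A+\gamma_{AB}\,dx^Adx^B .\label{gn}
\end{equation}
Three regions are flat and have $F=\beta=0$~\cite{eg}. In region I ($u,v<0$), $\gamma$ is Euclidean. In region II ($v<0<u$), it is
$$
\gamma_0=a^2dr^2+\rho^2d\omega^2,\qquad t=1-\frac u{r^d},\qquad \rho=rt,\qquad a=d-(d-1)t .
$$
In region III ($u<0<v$), it is $\gamma=(1+vB)^2$, where the matrix $B=\frac12\nabla\nabla\Phi_2$ is traceless and
\begin{equation}
|B|^2=d(d-1)\,\varepsilon^2|x-e|^{-2d}.\label{B}
\end{equation}
Region IV ($u,v>0$) is curved. It is the vacuum solution with these data on $u=0$ and $v=0$ and with vanishing torsion on the collision plane.

Minkowski coordinates in region II are $u$, $\bar v=v+\Phi_1+ur^{2-2d}$, and $\rho\omega$. Thus $\rho$ is the distance from the axis of particle 1. The light rays that make up the second shock, $v=0$, are bent by the first shock and meet this axis on a caustic line, $t=0$. We denote their area element by $\A=a\,t^{d-1}$, and the affine distance to the caustic by $\lambda=r^d-u=r^dt$. For any $R>0$, the rescaling
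\begin{equation}
x\to x/R,\qquad u\to u/R^d,\qquad v\to R^{d-2}v\label{scale}
\end{equation}
preserves the metric of regions I and II up to a constant factor and multiplies $B$ by $R^{2-d}$.

A closed spacelike surface of codimension two is {\it trapped\/} if both of its future null expansions are negative. Since the metric has kinks at the shocks, we work with surfaces that are $C^1$ and piecewise $C^2$. Their expansions contain no delta functions, and we require them to be negative on every piece.

\begin{theorem}
Let $n\ge2$, $\nu>4(n+1)/(n-1)$, and $\varepsilon_0>0$. There is a constant $c>0$ such that every collision with $\varepsilon\le\varepsilon_0$ contains an embedded trapped $(n+2)$-sphere $S$ whose causal future is entered by both particles. The narrowest part of $S$ is a tube with a rounded end and with radius
\begin{equation}
c\,b\,(r_0/b)^\nu .\label{radius}
\end{equation}
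\end{theorem}

Since $\varepsilon_0$ is arbitrary, this covers every $b>0$. To pass from trapped surfaces to black holes we assume cosmic censorship, as do Refs.~\cite{eg,yn,yr}; a trapped surface then lies inside the event horizon~\cite{he}. The causal future of $S$ is connected, so both particles fall into the {\it same\/} BH.

The mechanism is easy to describe. As the second shock converges on the axis, its shear grows as $\rho^{-(n+1)/2}$. Outgoing light rays that travel a distance of order $\rho$ behind it acquire a convergence proportional to $\rho^{-n}$. This competes with the expansion of a tube of radius $\rho$, which is of order $1/\rho$, and wins at small $\rho$ when $n\ge2$. The caustic starts next to particle 1 and is hit by particle 2, so a tube around it can join the two. The next two sections make this picture into a proof.

\section{Properties of the Focused Shock}

Define $\eta>0$ by $\nu=4(d-1)/(d-3-2\eta)$. We need three lengths: the radius $\tau$ of the tube, the depth $\delta$ to which it enters region IV, and the radius $R$ of a ``head'' around particle 1. They are
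\begin{equation}
\tau=c\,\varepsilon^{2/(d-3-2\eta)},\qquad \delta=K\,\frac{\tau^{d-2}}{\varepsilon^2},\qquad R=(\kappa\varepsilon)^{1/(d-2)}.\label{param}
\end{equation}
The constants $K$ and $\kappa$, and a small radius $w$, are fixed in Section 4, with $\kappa$ so small that $R\le1/4$. The constant $c\le1$ is chosen last. As $c\to0$, both $\tau$ and $\tau/R$ tend to zero uniformly in $\varepsilon\le\varepsilon_0$, and
\begin{equation}
\tau^{(d-3)/2}/\varepsilon\le\tau^\eta .\label{small}
\end{equation}
All estimates below are uniform in $\varepsilon\le\varepsilon_0$. The numbers $\varepsilon$, $\delta$, and $R$ are bounded below by fixed powers of $\tau$.

We stay away from the particles by using the transverse domains
$$
X=\{R/2<r<3,\ |x-e|>w\},\qquad X'=\{R\le r\le2,\ |x-e|\ge2w\}.
$$
Let $T=\ln(1/t)+v/\delta$ and $T_1=1+\ln(4/\tau)$, and consider the slab
$$
\mathcal D=\{x\in X,\ u\ge0,\ v\ge0,\ T\le T_1\}.
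$$
In it, $t\ge\tau/11$ and $v\le T_1\delta$. Introduce the size $\Sigma$ of the shear and the inverse length $\Lambda$,
$$
\Sigma=\varepsilon\,t^{-(d-1)/2},\qquad \Lambda=\Sigma+\lambda/\rho^2 .
$$
Both increase with $u$. By Eqs.~(\ref{param}) and (\ref{small}),
\begin{equation}
\delta\Lambda\le C\tau^\eta\quad\mbox{in }\mathcal D .\label{thin}
\end{equation}

We first solve Einstein's equations as a power series in $v$. We take tensor components in the frame $a^{-1}\partial_r$, $\rho^{-1}\partial_{\omega}$, which is orthonormal for $\gamma_0$. We write $f=O_*(m)$ if $|f|\le C|\ln\tau|^p\,m$ for some $C$ and $p$, and if a bound of the same form holds after any number of the operators $\lambda\partial_u$, $\rho\partial_r$, $\partial_\omega$ are applied to $f$.

\begin{lemma}
The vacuum equations in region IV have a unique formal solution of the form (\ref{gn}),
$$
\gamma=\gamma_0+\sum_{k\ge1}\gamma_kv^k,\qquad \beta=\sum_{k\ge2}\beta_kv^k,\qquad F=\sum_{k\ge2}F_kv^k ,
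$$
with $\gamma=(1+vB)^2$ at $u=0$. It has $\gamma_1=2\A^{-1/2}B$, and in $\mathcal D$
\begin{equation}
\gamma_k,\quad(\lambda\Lambda)^{1/2}\beta_k,\quad\lambda\Lambda F_k\ =\ O_*(\Sigma\Lambda^{k-1}).\label{series}
\end{equation}
\end{lemma}

\begin{proof}
The terms of the Ricci tensor that determine the coefficients of order $k$ are
\begin{align*}
[R_{vv}]_{k-2}&=-\tfrac12k(k-1)\,\tr\gamma_k+\cdots,\\
[R_{vA}]_{k-2}&=-k(k-1)\,\beta_k+\cdots,\\
[R_{uv}]_{k-2}&=-k(k-1)\,F_k+\cdots,\\
[R_{AB}]_{k-1}&=2k\,\A^{-1/2}\partial_u(\A^{1/2}\gamma_k)+k\,(\tr\gamma_k)\,\underline\chi+\cdots .
\end{align*}
Here $[\ ]_j$ is the coefficient of $v^j$, and $\underline\chi$ stands for the frame components of the tensor $\frac12\partial_u\gamma_0$. In the first three lines the dots involve only coefficients of order less than $k$. In the last line they may also involve $\beta_k$ and $F_k$. For $k=1$ the last line has no further terms, because $\gamma_0$ is flat at fixed $u$; since $B$ is traceless, this gives the stated $\gamma_1$. For $k\ge2$ the first three lines determine $\tr\gamma_k$, $\beta_k$, and $F_k$. The traceless part of $R_{AB}$ then determines the traceless part of $\gamma_k$ by integration from $u=0$. The value of $\tr\gamma_k$ agrees with the data at $u=0$, because region III satisfies $R_{vv}=0$.

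The components left over are $\gamma^{AB}R_{AB}$, $R_{uA}$, and $R_{uu}$. The $v$, $A$, and $u$ components of the contracted Bianchi identity give for them, in this order, homogeneous equations of the form $\partial_vf+(\cdots)f=0$. At $v=0$ these three components involve $v$-derivatives of the metric only through $\tr\gamma_1$, $\beta_1$, and $F_1$. Those vanish, as they do in the flat region II. Hence all components vanish to all orders.

We prove (\ref{series}) by induction. Each component of the Ricci tensor is a polynomial in $F$, $\beta$, $\gamma$, $\gamma^{-1}$, and their derivatives. The form (\ref{gn}) is preserved, up to a constant factor, by $u\to\alpha u$, $v\to\alpha'v$, $x\to\sqrt{\alpha\alpha'}\,x$. Therefore all monomials in a given component have the same weight if we count
$$
\partial_u\sim\lambda^{-1},\quad\partial_v\sim\Lambda,\quad\partial_A\sim(\Lambda/\lambda)^{1/2},\quad
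\gamma\sim1,\quad\beta\sim(\lambda\Lambda)^{-1/2},\quad F\sim(\lambda\Lambda)^{-1}.
$$
This weight is $\Lambda^2$ for $R_{vv}$, $\Lambda^{3/2}\lambda^{-1/2}$ for $R_{vA}$, and $\Lambda/\lambda$ for $R_{uv}$ and $R_{AB}$. The counting gives upper bounds, since a transverse derivative costs only $1/\rho\le(\Lambda/\lambda)^{1/2}$. The flat background solves the equations by itself, so each remaining term contains at least one coefficient of positive order, and with it a factor $\Sigma/\Lambda\le1$. The dots at order $v^j$ are thus $O_*(\Sigma\Lambda^{j-1})$ times the weight.

This proves (\ref{series}) for $\tr\gamma_k$, $\beta_k$, and $F_k$. For the traceless part $\hat\gamma_k$ it gives
$$
\partial_u(\A^{1/2}\hat\gamma_k)=O_*(\varepsilon\Lambda^{k-1}/\lambda),
$$
and the initial value is $O_*(\varepsilon\Lambda^{k-1})$. Both $\Lambda$ and the cost $1/\rho$ of an $r$-derivative increase with $u$, while $\int du/\lambda=\ln(1/t)$. Integration therefore gives $\A^{1/2}\hat\gamma_k=O_*(\varepsilon\Lambda^{k-1})$, as required.
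\end{proof}

We do not need the series to converge. Let $g_N$ be its truncation at order $v^N$.

\begin{lemma}
For every $M$ there is an $N$ such that, for sufficiently small $c$, the vacuum solution in region IV exists throughout the part of $\mathcal D$ with $x\in X'$. In suitable coordinates it differs from $g_N$ by $O(\tau^M)$ in $C^2$ wherever $t\le1/2$, and the difference vanishes at $v=0$.
\end{lemma}

\begin{proof}
We build an approximate solution and then correct it. The correction may grow by a power of $1/\tau$, but that power does not depend on $N$.

{\it The corner.} Smooth vacuum data on two intersecting null hypersurfaces have a unique smooth development near the intersection, and this problem is well posed~\cite{rendall}; see Theorem 2.1 of Ref.~\cite{cp} for the statement in any dimension. On $X$ we have $\varepsilon r^{2-d}\le2^{d-2}/\kappa$. After the rescaling (\ref{scale}) to $r\sim1$, our data therefore form a relatively compact family in $C^\infty$. So there is a $u_0\in(0,1/2)$, independent of $c$ and $\varepsilon$, such that a solution $g_{\rm loc}$ of the form (\ref{gn}) exists for $u\le u_0r^d$ and $v\le u_0r^{2-d}$, with uniform bounds in the rescaled coordinates. This range of $v$ covers $\mathcal D$ by (\ref{thin}). The Taylor series of $g_{\rm loc}$ is that of Lemma 1. Put
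$$
\tilde g=g_N+\psi(u/r^d)\,(g_{\rm loc}-g_N),
$$
where the smooth function $\psi$ is 1 below $u_0/2$ and 0 above $u_0$. Then $\Ric(\tilde g)$ vanishes for $u\le u_0r^d/2$ and is of order $v^{N-1}$ elsewhere. We extend $\tilde g$ smoothly a little beyond $\mathcal D$.

{\it Uniform geometry.} Around each point of $\mathcal D$ take a cell with sides of order $\lambda$ in $u$, $\delta$ in $v$, and $\sqrt{\lambda\delta}$ in transverse proper length. Rescale its coordinates to unit size and divide the metric by $\lambda\delta$. Since $\sqrt{\lambda\delta}/\rho\le\sqrt{\delta\Lambda}$, the flat metric $-du\,dv+\gamma_0$ is uniformly Lorentzian in all cells and has bounded derivatives. By (\ref{thin}) and (\ref{series}), $\tilde g$ differs from it by $o(1)$ in any fixed $C^m$ norm. The gradient of $T$ is uniformly timelike, and $T$ changes by an amount of order one across a cell. Fix $m=d+5$. Taylor's theorem, together with (\ref{thin}) and (\ref{series}), gives in every cell
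\begin{equation}
\|\Ric(\tilde g)\|_{C^m}\le C_N\,\tau^{\eta N/2-C_1},\label{error}
\end{equation}
with $C_1$ independent of $N$.

{\it The correction.} Let $\varphi(x)$ be a smooth cutoff supported in $X$ and equal to 1 on $\{3R/4\le r\le5/2,\ |x-e|\ge3w/2\}$, with bounded derivatives in $\ln r$ and $\omega$. Let $\Theta$ be the step function. For $g=\tilde g+h$ we solve
$$
\Ric(g)-\tfrac12\mathcal L_Wg=\bigl(1-\varphi\,\Theta(v)\bigr)\Ric(\tilde g),\qquad
W^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\tilde\Gamma^\mu_{\alpha\beta}),
$$
with zero Cauchy data at $T=0$. This is a quasilinear wave system,
$$
g^{\alpha\beta}\tilde\nabla_\alpha\tilde\nabla_\beta h=Q(h,\tilde\nabla h)+2\varphi\,\Theta(v)\Ric(\tilde g),\qquad Q(0,0)=0,
$$
whose source is $C^m$ for large $N$.

The solution vanishes outside the causal future of the source. In particular, it vanishes for $v\le0$, since $v=0$ is null for $\tilde g$. Across one cell a causal curve changes $\ln r$ and $\omega$ by $O(\tau^{\eta/2})$, so their total change is $O(T_1\tau^{\eta/2})\to0$. Hence $h$ also vanishes near $u=0$ and near the boundary of $X$, and no boundary conditions are needed.

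Let $E(T)$ be the supremum over cells of the $H^m\times H^{m-1}$ norm of $(h,\partial h)$ on a slice of constant $T$. The standard local existence theorem and energy estimate (see, e.g., Ref.~\cite{ringstrom}) show that, as long as $E$ and the source are small, the solution continues for one more unit of $T$, with
$$
E(T+1)\le C_2\bigl(E(T)+C_N\,\tau^{\eta N/2-C_1}\bigr).
$$
The constant $C_2$ depends only on the bounds for the flat metric in the cells, and not on $N$. There are at most $T_1+1$ steps, so $E\le C_N'\tau^{\eta N/2-C_3}$, with $C_3$ independent of $N$. For large $N$ this keeps $E$ small all the way to $T_1$. Sobolev's inequality and the return to the original coordinates cost another fixed power of $1/\tau$, so $h=O(\tau^M)$ in $C^2$ if $N$ is large enough.

{\it The gauge condition.} Where $\varphi=1$ and $v>0$, the Bianchi identity gives $\Box W^\mu+R^\mu{}_\nu W^\nu=0$. The vector $W$ vanishes for $v\le0$ and near $u=0$, and the causal past of any point over $X'$ meets the slab only where $\varphi=1$. So $W=0$ and $\Ric(g)=0$ in that past. The metric $g$ has the prescribed characteristic data, and by uniqueness it is the metric of region IV. Finally, $\tilde g=g_N$ for $t\le1/2$.
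\end{proof}

\section{Black Hole Formation}

Our surface is a graph $u=U(x)$, $v=V(x)$ over the ball $r<2$, closed off on the axis at $r=2$. Let $q$ be its induced metric. The first variations of its area element along $\partial_v$ and $\partial_u$, with the tangential divergences removed, are
\begin{align}
\theta_v&=\tfrac12q^{AB}(\partial_vg)_{AB}+\tfrac12\Delta_qU,\nonumber\\
\theta_u&=\tfrac12q^{AB}(\partial_ug)_{AB}+\tfrac12\Delta_qV-{\rm div}_q(F\,dU+\beta),\label{var}
\end{align}
where the tensors are pulled back to the surface. The expansion along a normal vector $Y$ is $(Y^u-Y^A\partial_AU)\theta_u+(Y^v-Y^A\partial_AV)\theta_v$. We call $\theta_+$ the expansion along the outgoing null normal with $Y^v=1$, and $\theta_-$ the expansion along the ingoing one with $Y^u=1$.

A superscript 0 denotes the values for the same $U$ and a constant $V<0$. In that case the normals are $\partial_v+\frac12\nabla U+\frac14|\nabla U|^2\partial_u$ and $\partial_u$, and
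\begin{equation}
\theta_+^0=\tfrac12\Delta_qU-\tfrac14|\nabla U|^2\theta_-^0,\qquad
\theta_-^0=-\frac{d(d-1)(1-t)}{a\lambda}\label{flat}
\end{equation}
in region II. In region I the first formula holds with $\theta_-^0=0$.

For $U>0$ it is convenient to specify the distance $\rho(x)$ from the axis, so that $U=r^d-r^{d-1}\rho$. If $\rho$ depends only on $r$, let a dot stand for $a^{-1}d/dr$. Then $\dot U=r^{d-1}(1-\dot\rho)$, and Eq.~(\ref{flat}) becomes
\begin{equation}
\theta_+^0=\frac{r^{d-1}}4\left[(d-1)(1-\dot\rho^2)\left(\frac1\rho+\frac1{ra}\right)-2\ddot\rho\right].\label{radial}
\end{equation}
The choice $\dot\rho=-1$ reproduces the head-on horizon of Ref.~\cite{yr}. We use instead the strictly trapped ``cone'' $\dot\rho=-2$:
\begin{equation}
\rho=\frac{2d\,r-3r^{2d-2}}{2d-3},\qquad U=\frac{3r^d(r^{2d-3}-1)}{2d-3},\qquad1\le r\le r_* .\label{cone}
\end{equation}
It starts at $U=0$ with $U'=3$ and reaches the axis at $r_*=(2d/3)^{1/(2d-3)}<5/4$. Its images under the rescaling (\ref{scale}) also have $\dot\rho=-2$.

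The next lemma gives the effect of pushing a thin surface across the shock. We write $V_+=\max(V,0)$.

\begin{lemma}
Consider a part of the surface with $R\le r\le2$, $\tau/2\le\rho\le4\tau$, and $|V|\le\delta$, such that $x\in X'$ wherever $V>0$. Suppose that $\rho/\tau$ and $V/\delta$ have bounded first and second derivatives with respect to $r/\tau$ and $\omega$. Then, as $c\to0$,
\begin{equation}
\theta_+=\theta_+^0-\frac{V_+|B|^2}{\A}+o\!\left(\frac{r^{d-1}}\tau\right),\qquad
\theta_-=\theta_-^0+o\!\left(\frac{r^{1-d}}\tau\right).\label{push}
\end{equation}
\end{lemma}

\begin{proof}
The points with $V>0$ have $\tau/4\le t\le4\tau/R$, so Lemma 2 applies. With $M$ large we may replace the metric by $g_N$. Near a given point, measure $u$ in units of $r^{d-1}\tau$, $v$ in units of $r^{1-d}\tau$, and transverse lengths in units of $\tau$. In these units $\lambda$ and $\rho$ are of order one, and $U$ has bounded first and second derivatives. Moreover $\Sigma\sim\Lambda\sim1/\zeta$ and $\delta=K\zeta^2$, where
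$$
\zeta=r^{(d-1)/2}\tau^{(d-3)/2}/\varepsilon\le C\tau^\eta .
$$
So $V$ and its first two derivatives are $O(\zeta^2)$. For $0\le v\le\delta$, Lemma 1 gives, up to powers of $|\ln\tau|$,
\begin{gather*}
\gamma-\gamma_0=O(\zeta),\qquad\beta=O(\zeta^{5/2}),\qquad F=O(\zeta^3),\\
\partial_v\gamma=O(\zeta^{-1}),\qquad\partial_v\beta=O(\zeta^{1/2}),\qquad\partial_vF=O(\zeta).
\end{gather*}
The same bounds hold after differentiation in $u$ or in the transverse directions.

It follows that $q$ differs from its flat value by $o(1)$ in $C^1$, that the null normals differ from theirs by $o(1)$, and that $q^{AB}=\gamma^{AB}+O(\zeta^2)$. The only term in Eq.~(\ref{var}) that can change by more than $o(1)$ is then $\frac12\gamma^{AB}\partial_v\gamma_{AB}$, in $\theta_v$. It equals $\tr\chi$, where $\chi=\frac12\partial_v\gamma$. At $v=0^+$ we have $\chi=\A^{-1/2}B$ and $\tr\chi=0$. The equation $R_{vv}=0$ reads $\partial_v\tr\chi=-|\chi|^2$, so
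$$
\tr\chi=-v|B|^2/\A+O_*(v^2\Lambda^3).
$$
The first term is bounded and the second is $o(1)$. For $V<0$ this term is absent. Restoring the units gives Eq.~(\ref{push}).
\end{proof}

Under the assumptions of the lemma, $|\theta_+^0|\le Cr^{d-1}/\tau$, with $C$ independent of $K$. On the other hand, Eqs.~(\ref{B}) and (\ref{param}) give
\begin{equation}
\frac{\delta|B|^2}{\A}=K\,\frac{d(d-1)}{a\,|x-e|^{2d}}\left(\frac\tau\rho\right)^{d-1}\frac{r^{d-1}}\tau\ \ge\ \frac{K}{4^{d-1}3^{2d}}\,\frac{r^{d-1}}\tau .\label{gain}
\end{equation}
Also, $\theta_-^0$ is negative and of order $r^{1-d}/\tau$. For large $K$ and small $c$, a thin surface is therefore trapped in each of two cases:
\begin{itemize}
\item[(i)] wherever $V=\delta$;
\item[(ii)] for any allowed $V$, wherever $\tau r^{1-d}\theta_+^0$ is below a fixed negative constant.
\end{itemize}
We now assemble $S$ from four parts.

\medskip\noindent{\it The head.} This part surrounds particle 1 and lies in the flat regions. We describe it after the rescaling (\ref{scale}), which turns $B$ into $B_0/\kappa$, with $|B_0|^2=d(d-1)|Rx-e|^{-2d}$ bounded above and below. Let $r_1=(1+r_*)/2$. For $1\le r\le r_1$ take $U$ from Eq.~(\ref{cone}). For $1/2\le r\le1$ take
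$$
U=\frac3{d-1}\,(1-r^{1-d}),\qquad\mbox{so that}\qquad\theta_+^0=\tfrac12\Delta U=-\tfrac32r^{-d-1}.
$$
The two expressions match in $C^1$ at $r=1$. Continue $U$ to $r<1/2$ as any smooth negative function. Then $\theta_+^0$ is bounded everywhere and strictly negative for $r\ge1/2$. Next take
$$
V=K\kappa^2P(r)-\delta R^{d-2},\qquad P=\tfrac9{16}-r^2\quad\mbox{for }r\le1 .
$$
For $r\ge1$ let $P$ be a smooth nonpositive function that matches in $C^1$ at $r=1$ and vanishes near $r_1$. The constant $\delta R^{d-2}$ tends to zero with $c$, so we may assume that it is less than $\kappa^3$. As $r$ increases, the head passes through regions III, I, and II.

In region III we have $\gamma=1+O(\kappa)$, $\nabla V=O(\kappa^2)$, and
$$
\tfrac12\gamma^{AB}\partial_v\gamma_{AB}=\tr\bigl[B(1+VB)^{-1}\bigr]=-KP|B_0|^2+O(\kappa).
$$
By Eq.~(\ref{var}), on the whole head
$$
\theta_+=\theta_+^0-KP_+|B_0|^2+O(\kappa).
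$$
Since $P\ge5/16$ for $r\le1/2$, this is negative for large $K$ and small $\kappa$.

For the other expansion, the coefficient of $\theta_v$ in $\theta_-$ is $O(|\nabla V|^2)=O(\kappa^4)$. For $r<1$ the metric does not depend on $u$, so $\theta_u=\frac12\Delta_qV$ and $\theta_-=-dK\kappa^2+O(\kappa^3)<0$. For $r>1$,
$$
\theta_-=\theta_-^0+K\kappa^2\left(\frac{P''}{2a^2}+j(r)P'\right)+O(\kappa^4),
$$
where $j$ is a bounded function determined by $U$. Choose $P''(1^+)$ so negative that the bracket is below $-1$ on some interval starting at $r=1$. On that interval $\theta_-^0\le0$, and beyond it $\theta_-^0$ is below a negative constant. So $\theta_-<0$ for small $\kappa$, and the head is trapped.

\medskip\noindent{\it The neck.} We return to the original units, in which the head ends with $V=-\delta$. Keeping this value, we follow the rescaled cone (\ref{cone}) down to $\rho=4\tau$. It is trapped by Eqs.~(\ref{flat}) and (\ref{radial}). While $\rho$ falls from $4\tau$ to $3\tau$ along the cone, we raise $V$ smoothly to $+\delta$. There $\theta_+^0\le-\frac3{16}(d-1)r^{d-1}/\tau$, so case (ii) applies. With $V=\delta$ we then bend the profile to the constant $\rho=\tau$, over an interval of $r$ of order $\tau$. This is case (i).

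\medskip\noindent{\it The tube.} From here almost to $r=2$ we take $\rho=\tau f(x)$, where $f$ is a fixed smooth function with $1\le f\le2$. We require $f=1$ for $|x-e|\ge1/4$, and $f=2-\omega\cdot e$ near $x=e$. From Eq.~(\ref{flat}), with $q=a^2dr^2+\tau^2f^2d\omega^2$, we find
$$
\tau r^{1-d}\theta_+^0\ \to\ \frac{d-1}{4f}\left(1+\frac{|\nabla_\omega f|^2}{f^2}\right)-\frac1{2f^2}\left(\Delta_\omega f+(d-3)\frac{|\nabla_\omega f|^2}f\right)
$$
uniformly near $x=e$ as $\tau\to0$. At $x=e$ we have $f=1$, $\nabla_\omega f=0$, and $\Delta_\omega f=d-1$, so the limit is $-(d-1)/4$. Fix $w<1/12$ so small that the limit is below $-(d-1)/8$ for $|x-e|\le3w$. Take $V=\delta$ outside this ball and $V=-\delta$ for $|x-e|\le2w$, with a smooth interpolation between them. Case (ii) applies inside the ball and case (i) outside. The dent in the tube lets the surface pass in front of particle 2, where space-time is flat. It is an instance of the deformation of Refs.~\cite{klr,le}.

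\medskip\noindent{\it The cap.} Take the rescaled copy of the cone (\ref{cone}) whose tip is at $r=2$. With $V=\delta$, bend the tube onto this cone while $\rho$ falls from $\tau$ to $3\tau/4$, which is case (i). Lower $V$ to $-\delta$ while $\rho$ falls to $\tau/2$, which is case (ii). The rest of the cone lies in region II and is trapped, and we only have to round its tip.

Along the cone $\dot U>0$ and $\dot U\dot{\bar v}=\dot\rho^2-1=3$. So there are Minkowski coordinates $(y^0,y^1,\rho\omega)$ centered on the tip in which the cone is
$$
y^0=-\tfrac{\sqrt3}2\rho+O(\rho^2),\qquad y^1=O(\rho^2),
$$
with remainders that are smooth functions of $\rho$. For $\rho\le\tau/8$, replace $\rho$ in the linear term by $\tau/16+4\rho^2/\tau$. The join is $C^1$. The change moves points to the past, so they stay in region II. The rounded piece is uniformly spacelike, and its embedding has Hessian $-(4\sqrt3/\tau)\,\delta_{AB}\,\partial_0+O(1)$. Its mean curvature vector is therefore timelike and past directed for small $\tau$, which means that both expansions are negative.

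\medskip
The constants have been chosen in a consistent order: first the profiles and $w$, then $K$, then $\kappa$, and finally $c$. The four parts form an embedded trapped $d$-sphere $S$. Its point with $x=0$ has $U<0$, and the light ray along $\partial_u$ from there meets particle 1. Its point with $x=e$ has $V<0$, and the light ray along $\partial_v$ from there meets particle 2. So both particles enter the causal future of $S$. The physical radius of the tube is $\tau b$, which is Eq.~(\ref{radius}). This completes the proof of Theorem 1.

\section{Production Cross Section}

In the strictly classical theory, Theorem 1 makes the cross section for capturing both particles infinite. However, the tube becomes thinner as $b$ grows, and classical gravity cannot be trusted once its radius reaches the Planck or string length. We therefore count only the collisions in which the radius (\ref{radius}) exceeds a fixed length $\ell$. These include all impact parameters in the range
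$$
r_0\le b\le r_0\,(c\,r_0/\ell)^{1/(\nu-1)} .
$$
The exponent $1/(\nu-1)$ can be taken arbitrarily close to $(n-1)/(3n+5)$. For particles on the brane, the cross section is the area covered in the two-dimensional impact parameter plane. For sufficiently large $R_S/\ell$ we obtain
\begin{equation}
\sigma\ \ge\ C_{n,\alpha}\,\pi R_S^2\left(\frac{R_S}\ell\right)^{\alpha}\qquad\mbox{for every }\ \alpha<\frac{2(n-1)}{3n+5}.\label{sigma}
\end{equation}
At fixed $\ell$ this grows as $\hat s^{\,p}$, with $p$ arbitrarily close to $4/(3n+5)$. Table~\ref{tab} compares Eq.~(\ref{sigma}) with the bounds of Ref.~\cite{yr}, which refer to the same kind of event, the capture of both particles by one BH.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lcccccc}
\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$\sigma/\pi R_S^2$ in Ref.~\cite{yr} & 2.15 & 2.52 & 2.77 & 2.95 & 3.09 & 3.20\\
Limiting $\alpha$ in Eq.~(\ref{sigma}) & 2/11 & 2/7 & 6/17 & 2/5 & 10/23 & 6/13\\
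Power of $\hat s$ in Ref.~\cite{yr} & 1/3 & 1/4 & 1/5 & 1/6 & 1/7 & 1/8\\
Limiting power of $\hat s$ here & 4/11 & 2/7 & 4/17 & 1/5 & 4/23 & 2/13\\
\hline
\end{tabular}
\caption{Lower bounds on the cross section for a common trapped surface.}
\label{tab}
\end{center}
\end{table}

We have not computed $C_{n,\alpha}$, so Eq.~(\ref{sigma}) is a statement about energies far above $M_P$ and gives no new rate for the LHC. Nor do we show that the BH traps a fixed fraction of $\sqrt{\hat s}$. Our surface is much smaller than a Schwarzschild horizon of that mass, and most of the energy may be radiated. We also expect a horizon this long and thin to suffer from the Gregory--Laflamme instability~\cite{glf}, as the necks of Ref.~\cite{afs} do. The theorem does not describe that later evolution.

The proof assumes infinitely thin shocks, while real particles are wave packets~\cite{gr}. A rough estimate, which is not part of the proof, suggests that this is harmless. For $\nu$ near its limiting value, the tube lies at a distance of order $\ell\,(r_0/b)^{n+1}$ behind the shock in the center-of-mass frame. For $\ell\sim1/M_P$ and the largest $b$ counted above, this exceeds the minimal packet length $1/\sqrt{\hat s}$ by a factor of about $(\sqrt{\hat s}/M_P)^{(2n+6)/(3n+5)}$.

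\section{Capture of Several Partons}

The construction does not require the second shock to be produced by a single particle. Suppose that it is produced by finitely many partons with positive strengths $\varepsilon_j$, located at distinct points $x_j\ne0$ of the brane. Choose the unit of length so that $\max|x_j|=1$. Then $B$ is the sum of the individual contributions.

We need to know that $B$ has no zeros. The transverse section of the brane is a two-plane and $d\ge4$, so at any $x$ there is a unit vector $\xi$ orthogonal both to this plane and to $x$. It gives
$$
B(\xi,\xi)=-\sum_j\varepsilon_j|x-x_j|^{-d}<0 .
$$
Thus $|B|$ has a positive lower bound on $r\le2$, which is all that Eq.~(\ref{gain}) and the head require. We take $R<\frac14\min|x_j|$, remove a small ball around each $x_j$ from $X$, and give the tube one dent at each $x_j$. The rest of the proof is unchanged, with constants that now depend on the configuration. A single trapped sphere then captures particle 1 together with {\it all\/} the partons of the opposing beam, wherever they are.

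\section{Conclusions}

We have shown that, with two or more extra dimensions, the range of capture in the classical shock wave model is not set by the Schwarzschild radius. The result has three main features:
\begin{enumerate}
\item No Maximal Impact Parameter. One closed trapped surface captures both particles at every $b$, whereas the surfaces of Refs.~\cite{eg,yn,yr} cease to exist at $b\sim R_S$.

\item Faster Growth with Energy. With a fixed minimal thickness, the cross section exceeds $\pi R_S^2$ by a power of the energy.

\item A String-like Shape. At large $b$ the trapped surface is a long thin tube, far from the spherical horizon assumed in the usual treatment of the decay.
\end{enumerate}

The cases $n=0$ and $n=1$ are not covered, because there the focused shear does not outgrow the expansion of the tube. We also do not know whether the exponent in Eq.~(\ref{sigma}) is optimal. For phenomenology, the most useful next step would be to find how much energy these elongated black holes absorb before they break up.

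\end{document}
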